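\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\theenumi}{\textit{\alph{enumi}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{convention}[equation]{Convention}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Cat}{\mathit{Cat}}
\newcommand{\Algs}{T\text{-}\mathrm{Alg}_s}
\newcommand{\Algl}{T\text{-}\mathrm{Alg}_l}
\newcommand{\al}{\alpha}
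\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\epz}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cn}{\colon}
\newcommand{\To}{\Rightarrow}

\title{Extending homotopy theories to lax maps by one recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Gurski, Johnson, and Osorno proved that strict maps and lax maps of
  algebras over an accessible 2-monad present equivalent homotopy
  theories. We give an elementary, self-contained proof. The
  classifier of lax maps is built in the base 2-category by a single
  recursion, whose relations are the axioms for an algebra and a lax
  map with indices attached. Two inductions along this recursion give
  everything the theorem needs. The proof uses no factorization
  systems, no colimits of algebras, and no limits, so the base
  2-category need only be cocomplete.
\end{abstract}

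\maketitle

\section*{Introduction}

Infinite loop space machines turn symmetric monoidal categories, and
similar structures, into spectra. A machine is easiest to define on
functors that preserve the structure strictly, but the functors one
wants to feed it are usually lax. It is therefore useful to know that
admitting lax maps does not change the homotopy theory. Gurski,
Johnson, and Osorno \cite{GJO} proved this for the algebras over any
accessible 2-monad $T$ on a complete and cocomplete 2-category $\cK$,
under a mild condition on the weak equivalences.

Their work has two main results. The first is a formal statement about
moving weak equivalences across an adjunction. The second applies it to
the inclusion $i\cn \Algs \to \Algl$ of strict maps into lax maps. The
difficulty lies in the input to this application, which is a solution
of the following.

\begin{problem}
  Given a $T$-algebra $A$, construct a lax map $\eta\cn A \to QA$
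  through which every lax map out of $A$ factors by a unique strict
  map. Show that the resulting strict retraction $\epz\cn QA \to A$ is
  left adjoint to $\eta$.
\end{problem}

In \cite{GJO} the solution is quoted from Blackwell, Kelly, and Power
\cite{BKP} and from Bourke and Garner \cite[Theorem 17]{BG}. The latter
obtain it by lifting an algebraic weak factorization system from $\cK$
to $\Algs$. The shortest earlier route that we know avoids
factorization systems, and has four steps. First, Kelly's transfinite
constructions \cite{Kel80} show that $\Algs$ has colimits
\cite[\S3]{BKP}. Second, $QA$ is identified as the lax codescent object
of the bar resolution of $A$ \cite{Lac02}. Third, colax limits of
arrows are lifted from $\cK$ to $\Algl$, and their projections are
shown to be strict and to detect strictness \cite{Lac05}. Fourth, the
adjunction $\epz \dashv \eta$ is extracted from the colax limit of
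$\eta$ \cite[Lemma 2.5]{LS}.

We replace these four steps by one construction in $\cK$. Write down
the associativity axiom for the unknown algebra $QA$ and the two axioms
for the unknown lax map $\eta$. Now attach an ordinal to each
occurrence of $QA$, so that the action of $T$ always raises the index.
The axioms become a recursive definition of objects $X_\al$. The unit
axiom of the algebra is not imposed. It serves instead as the
\emph{definition} of the maps between stages, and all compatibilities
between stages then follow by composing the relations with the unit of
$T$. The colimit of the $X_\al$ is $QA$. Since it is assembled from
colimits in $\cK$, we can define 2-cells out of it one stage at a time,
and this produces the adjunction $\epz \dashv \eta$ without any limit.

The outcome, Theorem~\ref{thm:main}, is the second main result of
\cite{GJO} with the completeness hypothesis removed.
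Section~\ref{sec:construction} contains the whole of the argument that
replaces the results cited above, including its transfinite part. The
only outside result we use is that levelwise weak equivalences are weak
equivalences in the complete Segal space model structure.

Several ingredients come from elsewhere. Chains with maps
$TX_\be \to X_{\be+1}$ go back to Koubek and Reiterman \cite{KR}; see
also \cite[Appendix A]{Bou}. Defining each stage from all earlier ones,
with no distinction between successors and limits, is the inflationary
iteration of Pitts and Steenkamp \cite{PS}. Fiore, Pitts, and Steenkamp
\cite{FPS} combine such an iteration with quotients to construct
initial algebras of equational theories.
Proposition~\ref{prop:classifier}\,(\ref{it:two}) is a Kan extension
form of the lax idempotence of $Q$, which is known when $\cK$ has colax
limits of arrows \cite{LS,Ste}. The pasting \eqref{eq:sigma} in its
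proof is the one that defines the algebra structure on such a limit.
Section~\ref{sec:formal} is a rearrangement of arguments in \cite{GJO}.
Our contribution is the presentation (R1)--(R3) of the classifier and
the direct proof that it gives.

\subsection*{Outline}
Section~\ref{sec:formal} treats the formal part, including the first
main result of \cite{GJO}. In Section~\ref{sec:algebras} we state the
universal property of $QA$ and deduce the main theorem. In
Section~\ref{sec:construction} we construct $QA$ and prove that
property.

\section{Moving weak equivalences across an adjunction}
\label{sec:formal}

We follow the terminology of \cite{GJO}.

\begin{defn}
  A \emph{category with weak equivalences} $(\cC,\cW)$ is a category
  with a class of maps that contains the isomorphisms and has the
  2-out-of-3 property. A functor $F\cn(\cC,\cW)\to(\cD,\cV)$
  \emph{creates weak equivalences} if $\cW = F^{-1}\cV$, and an
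  adjunction does so if both of its functors do. An adjunction is an
  \emph{adjoint equivalence of homotopy theories} if both functors
  preserve weak equivalences and all components of the unit and counit
  are weak equivalences.
\end{defn}

The last term is justified by a standard observation.

\begin{lem}\label{lem:rezk}
  Each functor in an adjoint equivalence of homotopy theories induces a
  weak equivalence of classification diagrams in the complete Segal
  space model structure, and hence of their fibrant replacements.
\end{lem}

\begin{proof}
  The $n$th space of the classification diagram of $(\cC,\cW)$ is the
  nerve of the category of functors $[n]\to\cC$ and natural
  transformations with components in $\cW$. Composition with the two
  functors, the unit, and the counit gives an adjunction between these
  categories, hence a homotopy equivalence of their nerves. Levelwise
  weak equivalences are weak equivalences in the complete Segal space
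  model structure, because it is a left Bousfield localization of the
  Reedy model structure \cite[Theorem 7.2]{Rez}.
\end{proof}

For the rest of this section, $(\cC_\tau,\cW_\tau)$ is a category with
weak equivalences and $i\cn\cC_\tau\to\cC_\lambda$ is an inclusion that
is the identity on objects. We suppose that $i$ has a left adjoint $Q$,
with unit $\eta$ and counit $\epz$. We say that a natural
transformation lies in a class when its components do.

\begin{thm}\label{thm:formal}
  Suppose that $\epz\in\cW_\tau$, and put $\cW = Q^{-1}\cW_\tau$. Then
  $(\cC_\lambda,\cW)$ is a category with weak equivalences, and
  $Q\dashv i$ creates weak equivalences and is an adjoint equivalence
  of homotopy theories. If $(\cC_\lambda,\cW')$ is a category with weak
  equivalences for which either $i$ or $Q$ creates weak equivalences,
  then $\cW'=\cW$.
\end{thm}

\begin{proof}
  As a preimage, $\cW$ contains the isomorphisms and has the 2-out-of-3
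  property. The identity $\epz\,Q\eta = 1$ gives $\eta\in\cW$. For $f$
  in $\cC_\tau$, the identity $\epz\,Qif = f\epz$ shows that
  $if\in\cW$ exactly when $f\in\cW_\tau$. This proves the first claim.

  The second claim is a tautology in the case of $Q$, so suppose that
  $i$ creates weak equivalences for $\cW'$. Every object has the form
  $iA$, and $i\epz_A\,\eta_{iA}=1$, so $\eta\in\cW'$. For $g$ in
  $\cC_\lambda$, the identity $iQg\,\eta=\eta g$ now shows that
  $g\in\cW'$ exactly when $iQg\in\cW'$, that is, when $Qg\in\cW_\tau$.
\end{proof}

This contains the first main result of \cite{GJO}.

\begin{cor}
  Let $(\cC_\lambda,\cW_\lambda)$ be a category with weak equivalences.
  Of the following conditions, the first three are equivalent, and they
  imply both the fourth and that $Q\dashv i$ is an adjoint equivalence
  of homotopy theories.
  \begin{enumerate}
  \item\label{c:a} $\epz\in\cW_\tau$ and $i$ creates weak equivalences.
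  \item\label{c:b} $\eta\in\cW_\lambda$ and $i$ creates weak
    equivalences.
  \item\label{c:c} $\epz\in\cW_\tau$ and $Q$ creates weak equivalences.
  \item $\eta\in\cW_\lambda$ and $Q$ creates weak equivalences.
  \end{enumerate}
\end{cor}

\begin{proof}
  The identity $i\epz_A\,\eta_{iA}=1$ shows that (\ref{c:a}) and
  (\ref{c:b}) are equivalent. Under either (\ref{c:a}) or (\ref{c:c}),
  Theorem~\ref{thm:formal} gives $\cW_\lambda=\cW$, and with it all of
  the assertions.
\end{proof}

\section{Strict and lax maps of algebras}
\label{sec:algebras}

From now on $\cK$ is a 2-category that is cocomplete in the
$\Cat$-enriched sense, and $T$ is a 2-monad on $\cK$ with unit $u$ and
multiplication $\mu$. We assume that $T$ is \emph{accessible}: it
preserves $\kappa$-filtered colimits for some infinite regular cardinal
$\kappa$.

\begin{convention}
  Juxtaposition denotes composition of 1-cells and whiskering, and
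  $\circ$ denotes vertical composition of 2-cells. The functor $T$
  applies only to the symbol that follows it. We omit subscripts on $u$
  and $\mu$ when they are clear.
\end{convention}

An \emph{algebra} is an object $A$ with a 1-cell $a\cn TA\to A$ such
that $au=1$ and $a\,Ta=a\mu$. A \emph{lax map}
$(g,\psi)\cn(A,a)\to(B,b)$ is a 1-cell $g\cn A\to B$ with a 2-cell
$\psi\cn b\,Tg\To ga$ such that
\begin{equation}\label{eq:lax}
  \psi u = 1, \qquad (\psi\,Ta)\circ(b\,T\psi) = \psi\mu .
\end{equation}
It is \emph{strict} if $\psi$ is an identity. Its composite with a lax
map $(k,\chi)$ out of $B$ is $\bigl(kg,\,(k\psi)\circ(\chi\,Tg)\bigr)$.
An \emph{algebra 2-cell} $(g,\psi)\To(g',\psi')$ is a 2-cell
$\rho\cn g\To g'$ such that
\begin{equation}\label{eq:cell}
  (\rho a)\circ\psi = \psi'\circ(b\,T\rho).
\end{equation}
These form the 2-category $\Algl$, and restricting to strict maps gives
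$i\cn\Algs\to\Algl$.

\begin{defn}
  A 1-cell $p$ of $\cK$ is a \emph{lali} (left adjoint left inverse) if
  it has a right adjoint with identity counit. Explicitly, there are a
  1-cell $s$ and a 2-cell $\theta\cn 1\To sp$ with $ps=1$,
  $\theta s=1$, and $p\theta=1$.
\end{defn}

\begin{prop}\label{prop:classifier}
  For each algebra $A$ there are an algebra $QA$ and a lax map
  $\eta\cn A\to QA$ with the following properties, for every algebra
  $B$.
  \begin{enumerate}
  \item\label{it:one} Each lax map $A\to B$ equals $h\eta$ for a unique
    strict map $h\cn QA\to B$.
  \item\label{it:two} If $h\cn QA\to B$ is strict and $k\cn QA\to B$ is
    lax, then each algebra 2-cell $h\eta\To k\eta$ equals $\sigma\eta$
    for a unique algebra 2-cell $\sigma\cn h\To k$.
  \end{enumerate}
\end{prop}

The proof is in Section~\ref{sec:construction}. The point of
(\ref{it:two}) is that $k$ is allowed to be lax.

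\begin{thm}\label{thm:main}
  Let $T$ be an accessible 2-monad on a cocomplete 2-category $\cK$.
  Let $\cW_s$ make the underlying category of $\Algs$ a category with
  weak equivalences, and suppose that $\cW_s$ contains each strict map
  whose underlying 1-cell is a lali. Then $i$ has a left 2-adjoint $Q$,
  and there is exactly one class $\cW_l$ of lax maps for which
  $Q\dashv i$ creates weak equivalences. With this class,
  \[
    Q\cn(\Algl,\cW_l)\rightleftarrows(\Algs,\cW_s):i
  \]
  is an adjoint equivalence of homotopy theories.
\end{thm}

\begin{proof}
  Part (\ref{it:one}) of Proposition~\ref{prop:classifier}, together
  with (\ref{it:two}) for strict $k$, says that $\eta$ is the unit of a
  2-adjunction $Q\dashv i$. The counit at $A$ is the strict map
  $\epz\cn QA\to A$ with $\epz\eta=1$.

  Apply (\ref{it:two}) with $h=1$ and $k=\eta\epz$. Since
  $h\eta=\eta=k\eta$, there is an algebra 2-cell
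  $\theta\cn 1\To\eta\epz$ with $\theta\eta=1$. Then
  $\epz\theta\cn\epz\To\epz$ satisfies $\epz\theta\eta=1$, so
  $\epz\theta=1$ by the uniqueness in (\ref{it:two}). Thus $\epz$ is a
  lali, so it lies in $\cW_s$, and Theorem~\ref{thm:formal} applies.
\end{proof}

By Lemma~\ref{lem:rezk}, both $i$ and $Q$ are then equivalences of
homotopy theories in the sense of \cite{Rez}.

\begin{example}[Symmetric monoidal categories]
  Let $T$ be the 2-monad on $\Cat$ for symmetric monoidal categories,
  or any other accessible 2-monad on $\Cat$. Let $\cW_s$ consist of the
  strict maps that induce weak homotopy equivalences of nerves.
  Adjoint functors induce homotopy equivalences, so the theorem
  applies. For the same reason $\eta$ induces a homotopy equivalence.
  The identity $Qg\,\eta=\eta g$ then shows that $\cW_l$ consists of
  the lax maps that induce weak homotopy equivalences of nerves. This
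  recovers the first example of \cite{GJO}.
\end{example}

\section{Construction of the classifier}
\label{sec:construction}

Fix an algebra $(A,a)$. The indices $\al,\be,\ga$ range over the
ordinals less than $\kappa$.

\subsection{The recursion}

Put $X_0=A$. For $\al>0$, let $X_\al$ be the universal object of $\cK$
equipped with 1-cells and a 2-cell
\[
  x_{\al\be}\cn TX_\be\to X_\al \quad(\be<\al),
  \qquad\qquad
  \ph_\al\cn x_{\al0}\To x_{\al0}\,u\,a,
\]
subject to the relations
\begin{align}
  x_{\al\be}\,Tx_{\be\ga} &= x_{\al\ga}\,\mu
    && (\ga<\be<\al), \tag{R1}\\
  \ph_\al\,u &= 1, \tag{R2}\\
  (\ph_\al\,Ta)\circ(x_{\al\be}\,T\ph_\be) &= \ph_\al\,\mu
    && (0<\be<\al). \tag{R3}
\end{align}
Both sides of (R2) are 2-cells $x_{\al0}u\To x_{\al0}u$. By (R1), the
left side of (R3) is a composite
\[
  x_{\al0}\,\mu \To x_{\al0}\,Ta \To x_{\al0}\,u\,a\,Ta
  = x_{\al0}\,u\,a\,\mu,
\]
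so it is parallel to the right side. Hence $X_\al$ exists: form
$\coprod_{\be<\al}TX_\be$, impose (R1) by a coequalizer, adjoin
$\ph_\al$ by a coinserter, and impose (R2) and (R3) by coequifiers.
These are all weighted colimits (dual to the limits of \cite{Kel89}),
and their universal properties combine as follows.
\begin{itemize}
\item[(U1)] A 1-cell $v\cn X_\al\to Y$ is specified uniquely by any
  choice of the cells $vx_{\al\be}$ and $v\ph_\al$ that satisfies
  (R1)--(R3).
\item[(U2)] For $v,w\cn X_\al\to Y$, a 2-cell $\sigma\cn v\To w$ is
  specified uniquely by any choice of the 2-cells
  $\tau_\be=\sigma x_{\al\be}$ that satisfies
  \[
    \tau_\be\,Tx_{\be\ga}=\tau_\ga\,\mu \quad(\ga<\be<\al),
    \qquad
    (\tau_0\,u\,a)\circ(v\ph_\al)=(w\ph_\al)\circ\tau_0 .
  \]
\end{itemize}

Define $j_{\al\be}=x_{\al\be}\,u\cn X_\be\to X_\al$. Precomposing (R1)
with $u_{TX_\ga}$ and with $Tu_{X_\ga}$, and precomposing (R3) with
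$u_{TA}$ and using (R2), gives respectively
\begin{equation}\label{eq:compat}
  j_{\al\be}\,x_{\be\ga}=x_{\al\ga},\qquad
  x_{\al\be}\,Tj_{\be\ga}=x_{\al\ga},\qquad
  j_{\al\be}\,\ph_\be=\ph_\al .
\end{equation}
The first identity implies $j_{\al\be}\,j_{\be\ga}=j_{\al\ga}$, so the
$X_\al$ form a chain. Let $j_\al\cn X_\al\to X$ be its colimit. Since
$T$ preserves colimits of $\kappa$-chains, $(Tj_\al)$ and $(T^2j_\al)$
are also colimit cocones. All three cocones are universal for 2-cells
as well as 1-cells, because $\cK$ is cocomplete in the enriched sense.

By \eqref{eq:compat}, the 1-cell $j_\al x_{\al\be}$ does not depend on
$\al>\be$, these 1-cells form a cocone on the $TX_\be$, and
$j_\al\ph_\al$ does not depend on $\al>0$. We may therefore define
$x\cn TX\to X$, $f\cn A\to X$, and $\ph\cn x\,Tf\To fa$ by
\begin{equation}\label{eq:x}
  x\,Tj_\be=j_\al\,x_{\al\be},\qquad f=j_0,\qquad \ph=j_\al\,\ph_\al .
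\end{equation}
Given $\ga$, choose $\al>\be>\ga$. Then
\[
  x\,u\,j_\ga=j_\al\,x_{\al\ga}\,u=j_\ga,
  \qquad
  x\,Tx\,T^2j_\ga=j_\al\,x_{\al\be}\,Tx_{\be\ga}
  =j_\al\,x_{\al\ga}\,\mu=x\,\mu\,T^2j_\ga,
\]
so $(X,x)$ is an algebra. Composing (R2) and (R3) with $j_\al$ gives
the axioms \eqref{eq:lax} for $(f,\ph)$. We set $QA=(X,x)$ and
$\eta=(f,\ph)$.

\subsection{The two inductions}

\begin{proof}[Proof of Proposition~\ref{prop:classifier}\,(\ref{it:one})]
  Let $(g,\psi)\cn(A,a)\to(B,b)$ be a lax map. Define
  $h_\al\cn X_\al\to B$ recursively by
  \begin{equation}\label{eq:h}
    h_0=g,\qquad h_\al\,x_{\al\be}=b\,Th_\be,\qquad
    h_\al\,\ph_\al=\psi .
  \end{equation}
  This is allowed by (U1). Indeed $\psi$ has the right type since
  $b\,Tg\,u=g$, relations (R2) and (R3) become \eqref{eq:lax}, and (R1)
  holds because
  \[
    b\,Th_\be\,Tx_{\be\ga}=b\,Tb\,T^2h_\ga=b\,Th_\ga\,\mu .
  \]
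  We have $h_\al\,j_{\al\be}=b\,Th_\be\,u=h_\be$, so there is
  $h\cn X\to B$ with $hj_\al=h_\al$. By \eqref{eq:x}, the equations
  \eqref{eq:h} say exactly that $hf=g$, $hx=b\,Th$, and $h\ph=\psi$.
  Thus $h$ is strict and $h\eta=(g,\psi)$. Conversely, the restrictions
  of any such $h$ satisfy \eqref{eq:h}, which determines them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classifier}\,(\ref{it:two})]
  Let $h$ be a strict map and $(k,\chi)$ a lax map from $(X,x)$ to
  $(B,b)$, and let $\rho\cn h\eta\To k\eta$ be an algebra 2-cell.
  Define $\sigma_\al\cn hj_\al\To kj_\al$ recursively by
  \begin{equation}\label{eq:sigma}
    \sigma_0=\rho,\qquad \sigma_\al\,x_{\al\be}=\tau_\be,
    \qquad\text{where}\quad
    \tau_\be=(\chi\,Tj_\be)\circ(b\,T\sigma_\be).
  \end{equation}
  Here $\tau_\be$ goes from $b\,Th\,Tj_\be=hj_\al x_{\al\be}$ to
  $kx\,Tj_\be=kj_\al x_{\al\be}$, as it should, and
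  $\tau_\be\,u=\sigma_\be$ because $\chi u=1$.

  We check the two conditions in (U2). The second reads
  \[
    (\rho a)\circ(h\ph)=(k\ph)\circ(\chi\,Tf)\circ(b\,T\rho),
  \]
  which is the axiom \eqref{eq:cell} for $\rho$. For the first,
  \begin{align*}
    \tau_\be\,Tx_{\be\ga}
    &=(\chi\,Tx\,T^2j_\ga)\circ(b\,T\tau_\ga)
      &&\text{by \eqref{eq:x} and \eqref{eq:sigma} at stage $\be$}\\
    &=(\chi\,Tx\,T^2j_\ga)\circ(b\,T\chi\,T^2j_\ga)
        \circ(b\,Tb\,T^2\sigma_\ga)
      &&\text{by the definition of $\tau_\ga$}\\
    &=(\chi\,\mu\,T^2j_\ga)\circ(b\,\mu\,T^2\sigma_\ga)
      &&\text{by \eqref{eq:lax} for $\chi$, and $b\,Tb=b\mu$}\\
    &=\tau_\ga\,\mu
      &&\text{by 2-naturality of $\mu$.}
  \end{align*}

  We have $\sigma_\al\,j_{\al\be}=\tau_\be\,u=\sigma_\be$, so there is
  $\sigma\cn h\To k$ with $\sigma j_\al=\sigma_\al$. By \eqref{eq:x},
  the equations \eqref{eq:sigma} say exactly that $\sigma f=\rho$ and
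  $\sigma x=\chi\circ(b\,T\sigma)$. Since $h$ is strict, the latter is
  the axiom \eqref{eq:cell} for $\sigma$. Conversely, the restrictions
  of any algebra 2-cell $\sigma$ with $\sigma\eta=\rho$ satisfy
  \eqref{eq:sigma}, which determines them.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rmk}
  The oplax and pseudo versions recorded in \cite{GJO} also follow. For
  oplax maps, apply Theorem~\ref{thm:main} to $\cK$ with its 2-cells
  reversed; lalis become right adjoint left inverses. For pseudo maps,
  adjoin $\ph_\al$ as an invertible 2-cell and repeat the argument. The
  conditions in (U2) are preserved by taking inverses, so if $\rho$ and
  $\chi$ are invertible then, by induction, so are all the $\sigma_\al$
  and hence $\sigma$. Thus $\theta$ is invertible, and it suffices that
  $\cW_s$ contain the strict maps that are retract equivalences in
  $\cK$.
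\end{rmk}

\end{document}
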